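\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Lex}{\mathbf{Lex}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Pretop}{\mathbf{Pretop}}
\newcommand{\BPretop}{\mathbf{BoolPretop}}
\newcommand{\Exo}{\mathbf{Ex}^0_\theta}
\newcommand{\Coh}{\mathbf{Coh}}
\newcommand{\Ext}{\mathbf{Ext}}
\newcommand{\Ch}{\mathbf{Ch}_\mu}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\Aut}{\mathrm{Aut}}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
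\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{division}[theorem]{}

\title{Complete doctrines and a 2-dimensional Lindstr\"om theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Lindstr\"om theorem for doctrines. Let $\D$ be a replete, locally full sub-2-category of $\Lex$ which is finitely bipresentable and whose inclusion is a finitary right biadjoint. If the objects of $\D$ have enough models in sets, then $\D$ contains every pretopos and every pretopos functor. Thus pretopoi form the \emph{strongest} finitary doctrine satisfying G\"odel's completeness theorem. No L\"owenheim--Skolem property is assumed, and the operations of $\D$ need not be colimits, stable, or even total. We then show that, for a successor cardinal $\theta$, the strongest complete $\theta$-ary doctrine is that of $\theta$-exact categories with a strict initial object. Among doctrines of arbitrary rank, the maximality of pretopoi is equivalent to the failure of a large cardinal principle. Finally, under a L\"owenheim--Skolem hypothesis, Boolean pretopoi are maximal among doctrines with invertible 2-cells.
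\end{abstract}

\tableofcontents

\section*{Introduction}

This work starts from the question of why the list of finitary first order doctrines ends where it does. Di Liberti and Osmond \cite{DO} proved that $\Lex$, $\mathbf{Reg}$, $\mathbf{Ex}$, $\Coh$, $\Ext$, $\mathbf{Adh}$ and $\Pretop$ are finitely bipresentable, with bifiltered bicolimits computed in $\Cat$. This property alone does not single out first order logic, since lex categories with finite colimits, or with a natural numbers object, have it too. The doctrines in the list also satisfy a \emph{completeness theorem}: their objects have enough models in $\Set$. All of them are fragments of the doctrine of pretopoi. Could some further universal property be added without losing completeness?

We show that it cannot. A \emph{doctrine} will be any 2-category of lex categories with some extra property, of functors preserving it, and of all natural transformations, in which objects can be presented by generators and relations (Definition \ref{doctrine}). A stronger logic corresponds to a smaller sub-2-category of $\Lex$.

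\begin{theorem*}[\ref{main}]
Every complete finitary doctrine contains $\Pretop$.
\end{theorem*}

Lindstr\"om \cite{Lin} characterized first order logic by compactness and the L\"owenheim--Skolem property, and compactness alone is not enough \cite{She,MeS}. There are versions for fragments of first order logic \cite{BCV} and for intuitionistic logic \cite{OBZ}. These theorems compare classes of structures defined by sentences, whereas a doctrine also builds new sorts. On the categorical side, conceptual completeness \cite{MR} and Makkai duality \cite{Mak87} identify the pretopos operations among those already known to be coherent, or to commute with ultraproducts. Di Liberti, Tarantino and Ye take doctrines to be completions under the lex colimits of \cite{GL}, and raise the problem of classifying them \cite{DTYb}. In that setting the doctrine attached to ultraproducts is the one of pretopoi \cite{DY}, \cite[Theorem 3.2.5]{DTYa}. We assume neither that the operations are geometric nor that they commute with ultraproducts. Both properties, and the L\"owenheim--Skolem theorem, come out as consequences of completeness.

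The proof is 2-dimensional in an essential way. Finite bipresentability turns completeness into compactness (Proposition \ref{compact}). The non-invertible 2-cells say that a homomorphism between models extends uniquely to all the sorts the doctrine builds from them, and this does the work of the L\"owenheim--Skolem hypothesis (Lemma \ref{definability}). The remaining difficulty is that a doctrine need not be monadic over $\Lex$, so that its free objects do not determine it. We deal with this by a transfinite \emph{resolution} (Lemma \ref{resolution}), which is used twice: first to axiomatize the models of an arbitrary object, and then to place an arbitrary pretopos inside the doctrine.

The method also applies to infinitary doctrines, where the answer is different. For categories with $\theta$-small limits, disjunction disappears and Barr's completeness theorem takes the place of G\"odel's.

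\begin{theorem*}[\ref{infinitary}]
If $\theta$ is a successor cardinal, every complete $\theta$-ary doctrine contains the doctrine of $\theta$-exact categories with a strict initial object.
\end{theorem*}

If instead one keeps disjunction and lets the rank grow, the question becomes set-theoretic.

\begin{theorem*}[\ref{rank}]
A complete doctrine of rank $\lambda$ strictly stronger than $\Pretop$ exists if and only if, for some regular $\mu$, every $\lambda$-complete filter extends to a $\mu$-indecomposable ultrafilter.
\end{theorem*}

In particular no such doctrine exists, of any rank, if $V=L$. The last section contains examples and treats $\BPretop$, whose operations are not covariant. There only invertible 2-cells are available, and we prove maximality under a L\"owenheim--Skolem hypothesis (Theorem \ref{boolean}).

\section{Prerequisites}

\subsection{Doctrines}

\begin{division}[Conventions]
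Throughout, $\theta\le\lambda$ are infinite regular cardinals, \emph{small} means essentially small, and filters are proper. We write $\Lex_\theta$ for the 2-category of small categories with $\theta$-small limits, functors preserving them ($\theta$-\emph{lex} functors), and all natural transformations. Thus $\Lex=\Lex_\omega$. This 2-category has bicolimits, so its objects can be presented by generators and relations. Its $\theta$-directed bicolimits are computed in $\Cat$; see \cite{BKP} and \cite[Section 6.3]{DO}. Every object or morphism of such a bicolimit comes from some stage. Morphisms which become equal or invertible in it do so at some stage.
\end{division}

\begin{definition}[Sketches and classifiers]
Let $\D$ be a sub-2-category of $\Lex_\theta$. A \emph{sketch} $\Sigma$ consists of $L\in\Lex_\theta$ and a small family of $\theta$-lex functors $c_k:C_k\to L$ with $C_k\in\D$. A \emph{model} of $\Sigma$ in $E\in\D$ is a $\theta$-lex functor $M:L\to E$ such that each $Mc_k$ lies in $\D$. Models form a full subcategory $\Sigma(E)$ of $\Lex_\theta[L,E]$. A \emph{classifier} of $\Sigma$ is a model $s:L\to C$ such that precomposition
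\[ s^*:\D[C,E]\longrightarrow\Sigma(E) \]
is an equivalence for every $E\in\D$.
\end{definition}

\begin{definition}[Doctrines]\label{doctrine}
A \emph{doctrine of rank $\lambda$} over $\Lex_\theta$ is a sub-2-category $\D\subseteq\Lex_\theta$ such that:
\begin{itemize}
\item[(D1)] $\D$ is locally full and replete. That is, it contains all natural transformations between its 1-cells, all functors isomorphic to its 1-cells, and all equivalences with domain or codomain in $\D$.
\item[(D2)] A small product of objects of $\D$ lies in $\D$. A functor into it from an object of $\D$ lies in $\D$ if and only if its components do.
\item[(D3)] The bicolimit in $\Lex_\theta$ of a $\lambda$-directed diagram in $\D$ is a bicolimit in $\D$.
\item[(D4)] Every sketch has a classifier.
\end{itemize}
We call $\D$ \emph{$\theta$-ary} if $\lambda=\theta$, and \emph{finitary} if $\lambda=\theta=\omega$.
\end{definition}

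These are the only consequences of bipresentability that we need.

\begin{proposition}[Bipresentable 2-categories give doctrines]\label{bipres}
Let $\D\subseteq\Lex_\theta$ satisfy \textup{(D1)} and have bilimits and bicolimits. If the inclusion has a left biadjoint $F$ and preserves $\lambda$-directed bicolimits, then $\D$ is a doctrine of rank $\lambda$. In particular, if $\D\subseteq\Lex$ satisfies \textup{(D1)} and the inclusion is a morphism of finitely bipresentable 2-categories in the sense of \cite[Section 5.3]{DO}, then $\D$ is a finitary doctrine.
\end{proposition}

\begin{proof}
The inclusion preserves products and $\lambda$-directed bicolimits, so (D2) and (D3) follow from (D1). Given a sketch $\Sigma$, form in $\D$ the bipushout of
\[ FL\longleftarrow\coprod_k FC_k\longrightarrow\coprod_k C_k. \]
A morphism from it to $E$ amounts to a $\theta$-lex functor $M:L\to E$, morphisms $M_k:C_k\to E$ of $\D$, and isomorphisms $Mc_k\cong M_k$. By (D1), forgetting the $M_k$ is an equivalence onto $\Sigma(E)$.
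\end{proof}

\begin{remark}[Covariance]
Axiom (D4) involves non-invertible 2-cells, so it says that the operations of $\D$ act on homomorphisms. Limits, colimits and natural numbers objects do. Negation and exponentials do not, and we return to them in Section \ref{secboolean}.
\end{remark}

\subsection{Models in sets}

Since $\Set$ is large, we approximate it by the categories $\Set_\kappa$ of sets of cardinality less than $\kappa$.

\begin{definition}[Soundness and completeness]
A doctrine $\D$ is \emph{sound} if, for a given proper class of infinite cardinals $\kappa$, it contains the categories $\Set_\kappa$ and the inclusions between them. A \emph{model} of $C\in\D$ is a functor $C\to\Set$ which corestricts to a morphism $C\to\Set_\kappa$ of $\D$ for one of these $\kappa$. Models form a replete full subcategory $\Mod(C)$ of $\Lex_\theta[C,\Set]$. A sound doctrine is \emph{complete} if the models of each of its objects are jointly conservative.
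\end{definition}

\begin{division}[Classifiers and models]\label{classmod}
Any set of models corestricts to a common $\Set_\kappa$. Hence, for a classifier $s:L\to C$ of $\Sigma$, the functor $s^*:\Mod(C)\to\Lex_\theta[L,\Set]$ is fully faithful. Its essential image consists of those $M$ such that $Mc_k\in\Mod(C_k)$ for all $k$.
\end{division}

\subsection{Pretopoi and exact categories}

We recall the classical results on the two doctrines which will turn out to be the strongest. A lex functor between pretopoi is a pretopos functor exactly when it preserves finite jointly epimorphic families. A \emph{point} of a pretopos is a pretopos functor to $\Set$.

\begin{theorem}[{Deligne, Makkai--Reyes; see \cite[Chapters 3, 7, 8]{MR}}]\label{classical}
Let $G:P\to Q$ be a pretopos functor between small pretopoi.
\begin{enumerate}
\item The points of $P$ are jointly conservative.
\item If $G$ induces an equivalence between the categories of points, it is an equivalence.
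\item If $G$ is conservative and full on subobjects, and every object of $Q$ is a subquotient of some $GA$, then $G$ is an equivalence.
\item Let $C$ be a small lex category with a set of finite families of morphisms, each with a common codomain. There is a small \emph{classifying pretopos} $i:C\to C^\sharp$: for any pretopos $R$, precomposition with $i$ is an equivalence from pretopos functors $C^\sharp\to R$ to lex functors $C\to R$ making those families jointly epimorphic.
\end{enumerate}
\end{theorem}

In particular $\Pretop$ is a complete finitary doctrine.

\begin{division}[$\theta$-exact categories]
A category is \emph{$\theta$-exact} if it is Barr-exact, has $\theta$-small limits, and its regular epimorphisms are closed under composites of continuous inverse chains of length less than $\theta$. A functor is \emph{$\theta$-regular} if it is $\theta$-lex and preserves regular epimorphisms. Let $\Exo$ be the 2-category of small $\theta$-exact categories with a strict initial object $0$, and of $\theta$-regular functors preserving $0$. A \emph{point} of $P\in\Exo$ is such a functor $P\to\Set$. Since $0$ is subterminal and $X\times0\cong0$, a $\theta$-regular functor $P\to\Set$ is either a point or the terminal functor.
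\end{division}

\begin{theorem}[Makkai \cite{Mak90}]\label{makkai}
Let $P$ be a small $\theta$-exact category and $\mathcal R$ the category of $\theta$-regular functors $P\to\Set$. Evaluation is an equivalence from $P$ to the category of functors $\mathcal R\to\Set$ which preserve small products and $\theta$-filtered colimits.
\end{theorem}

Thus $\Exo$ is a complete $\theta$-ary doctrine. Its sketches are $\theta$-regular theories with falsum, and their classifiers are the exact completions of their syntactic categories \cite{Mak90,Esp}.

\section{Resolutions and compactness}

This section extracts two things from (D3): a way to recognize the objects and morphisms of a doctrine, and a compactness theorem.

\subsection{Resolutions}

An operation of a doctrine may be partial, with a domain defined by other operations, and then it may be invisible in free objects. We therefore iterate the free construction, in the spirit of \cite{AT}. Let $\D$ be a doctrine of rank $\lambda$.

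\begin{definition}
A \emph{resolution} of $P\in\Lex_\theta$ is a sequence of $\theta$-lex functors
\[ P\xrightarrow{\ s_\alpha\ }C_\alpha\xrightarrow{\ \varepsilon_\alpha\ }P\qquad(\alpha<\lambda) \]
such that $\varepsilon_\alpha s_\alpha\cong1_P$ and $s_\alpha$ is a classifier of the sketch $\Sigma_\alpha=(P,(\varepsilon_\beta)_{\beta<\alpha})$.
\end{definition}

\begin{lemma}[Resolution lemma]\label{resolution}
An object $P$ of $\Lex_\theta$ lies in $\D$ if and only if it has a resolution. Given a resolution and $E\in\D$, a $\theta$-lex functor $M:P\to E$ lies in $\D$ if and only if every $M\varepsilon_\alpha$ does.
\end{lemma}

\begin{proof}
Let $P\in\D$. If the $\varepsilon_\beta$ with $\beta<\alpha$ lie in $\D$, then $1_P$ is a model of $\Sigma_\alpha$. We take for $\varepsilon_\alpha$ the morphism of $\D$ which classifies it.

Conversely, take a resolution of $P$, and let $s_\lambda:P\to C_\lambda$ be a classifier of $\Sigma_\lambda=(P,(\varepsilon_\alpha)_{\alpha<\lambda})$. The categories $\Sigma_\alpha(E)$ form a decreasing chain of replete full subcategories. Their intersection $\Sigma_\lambda(E)$ is therefore their bilimit. By the bicategorical Yoneda lemma, the $C_\alpha$ form a chain in $\D$ with bicolimit $C_\lambda$, whose coprojections $q_\alpha$ satisfy $q_\alpha s_\alpha\cong s_\lambda$. By (D3) this is a bicolimit in $\Cat$.

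As $s_\lambda$ is a model of $\Sigma_\lambda$, the functor $s_\lambda\varepsilon_\alpha$ lies in $\D$. It has the same restriction along $s_\alpha$ as $q_\alpha$, so $q_\alpha\cong s_\lambda\varepsilon_\alpha$. Hence $s_\lambda$ is essentially surjective. If it identifies two parallel morphisms, so does some $s_\alpha$, and $s_\alpha$ has a retraction. Hence $s_\lambda$ is faithful.

For fullness, let $g:s_\lambda A\to s_\lambda B$. For some $\alpha$ there are $g':s_\alpha A\to s_\alpha B$ and a natural isomorphism $\varphi:q_\alpha s_\alpha\cong s_\lambda$ with $g=\varphi_B\,q_\alpha(g')\,\varphi_A^{-1}$. Fix $\eta:\varepsilon_\alpha s_\alpha\cong1_P$. Since $s_\alpha^*$ is fully faithful, there is $\psi:q_\alpha\cong s_\lambda\varepsilon_\alpha$ with $s_\lambda\eta\circ\psi s_\alpha=\varphi$. Naturality of $\psi$ gives
\[ g=s_\lambda\big(\eta_B\,\varepsilon_\alpha(g')\,\eta_A^{-1}\big). \]
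So $s_\lambda$ is an equivalence. By (D1), the object $P$, the functor $s_\lambda$ and its inverse lie in $\D$. The morphisms $P\to E$ of $\D$ are therefore exactly the models of $\Sigma_\lambda$.
\end{proof}

\subsection{From completeness to compactness}

\begin{definition}[Conditions and compactness]
Let $\D$ be sound and $C\in\D$. We use constants whose sorts are objects of $C$. A \emph{condition} is an expression
\[ \bar c\in\im p\qquad\text{or}\qquad\bar c\notin\im p, \]
where $\bar c$ is a $\theta$-small tuple of constants, $X$ is the product of their sorts, and $p:Z\to X$ is a morphism of $C$. Equations and their negations are conditions, with $p$ an equalizer. A set of conditions is \emph{satisfiable} if it holds in some model of $C$, for some interpretation of the constants occurring in it. We call $\D$ \emph{compact} if, for every $C\in\D$, a set of conditions is satisfiable as soon as its $\theta$-small subsets are.
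\end{definition}

\begin{proposition}\label{compact}
A complete $\theta$-ary doctrine is compact.
\end{proposition}

\begin{proof}
Let $\Gamma$ be a set of conditions on $C$. After adding constants for witnesses, we may assume that its positive conditions are equations. For $\Delta\subseteq\Gamma$, let $L_\Delta\in\Lex_\theta$ be obtained from $C$ by adjoining:
\begin{itemize}
\item a subterminal object $U$;
\item a global element for each constant in $\Delta$, subject to the equations in $\Delta$;
\item for each condition $\bar c\notin\im p$ in $\Delta$, a morphism from the fibre of $p$ over $\bar c$ to $U$.
\end{itemize}
Let $C_\Delta$ classify the sketch $(L_\Delta,C\to L_\Delta)$. Then $\Delta$ is satisfiable exactly when some model of $C_\Delta$ sends $U$ to $\emptyset$. By completeness, this means that $U\to1$ is not invertible in $C_\Delta$.

Now $L_\Gamma$ is the $\theta$-directed bicolimit of the $L_\Delta$ with $\Delta$ $\theta$-small. By the universal property of classifiers, $C_\Gamma$ is the bicolimit of the $C_\Delta$ in $\D$, hence in $\Cat$. So if $U\to1$ is invertible in $C_\Gamma$, it is invertible in one of these $C_\Delta$.
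\end{proof}

We do not know yet that models are closed under any kind of reduced product. The next lemma provides a substitute, which is needed only in the infinitary results. It adapts the ultrafilters that Makowsky and Shelah attach to an abstract logic \cite{MaS}.

\begin{lemma}[Averaging lemma]\label{average}
Let $\D$ be complete of rank $\lambda$, let $\mathcal M$ be a set of models of $C\in\D$, and let $\mathcal F$ be a $\lambda$-complete filter on a set $I$. There is a $\theta$-complete filter $\mathcal G\supseteq\mathcal F$ on $I$ with the following property. For each family $(M_i)_{i\in I}$ in $\mathcal M$ there is a model $M$ of $C$ in which every family $x=(x_i\in M_iX)_{i\in A}$ with $A\in\mathcal G$ determines an element $[x]\in MX$. This assignment is compatible with shrinking $A$ and with the morphisms of $C$, and for $p:Z\to X$ we have
\[ [x]\in\im Mp\quad\Longleftrightarrow\quad\{i\in A\mid x_i\in\im M_ip\}\in\mathcal G. \]
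If $\D\subseteq\Coh$ or $\D\subseteq\Ext$, then $\mathcal G$ is an ultrafilter.
\end{lemma}

\begin{proof}
Corestrict all of $\mathcal M$ to some $S=\Set_\kappa$. By (D2), the powers $S^A$ with $A\in\mathcal F$ form a $\lambda$-directed diagram in $\D$. The morphism $\emptyset\to1$ is invertible at no stage, so some model of the bicolimit does not invert it. Let $N$ be the resulting model of $S^I$. Write $1_A\in S^I$ for the subterminal object with support $A$, and put
\[ \mathcal G=\{A\subseteq I\mid N(1_A)\neq\emptyset\}. \]
This is a $\theta$-complete filter containing $\mathcal F$. It is an ultrafilter if $N$ preserves binary unions or coproducts.

Let $M=N\circ(M_i)_i$, which is a model by (D2). A family $x$ is a morphism $1_A\to(M_iX)_i$, and we let $[x]$ be its image under $N$. Let $Y$ be the pullback of $(M_ip)_i$ along $x$, and $B$ its support. Then $NY$ is the fibre of $Mp$ over $[x]$. There are morphisms $Y\to1_B$ and $1_B\to Y$, so $NY$ is inhabited if and only if $B\in\mathcal G$.
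\end{proof}

\section{Definability in compact doctrines}

This is the core of the argument. In the whole section $\D$ is a sound and compact doctrine, of any rank. We show that the models of each of its objects are axiomatized by covering conditions.

\subsection{The definability lemma}

\begin{division}[Diagrams]
Let $N:C\to\Set$ be $\theta$-lex. Its \emph{diagram} $\Diag(N)$ has a constant $c_y$ for each $Y\in C$ and $y\in NY$, and an equation $g(c_y)=c_{gy}$ for each $g:Y\to Y'$. A solution in $N'$ is a natural transformation $N\to N'$.

A $\theta$-small set of constants and equations of $\Diag(N)$ describes a $\theta$-small diagram in $C$. Let $Z$ be its limit, with projections $g_y:Z\to Y$, and let $z\in NZ$ be the element with $g_y(z)=y$. We call $(Z,z)$ the \emph{generator} of this part of the diagram. Every $z'\in N'Z$ gives a solution $c_y\mapsto g_y(z')$ of that part.
\end{division}

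The two halves of the next lemma adapt the classical arguments for implicit operations \cite{Isb} and for preservation under homomorphisms.

\begin{lemma}[Definability lemma]\label{definability}
Let $C\in\D$, and let $s:L\to C$ be a $\theta$-lex functor such that $s^*:\Mod(C)\to\Lex_\theta[L,\Set]$ is fully faithful. Let $N\in\Mod(C)$.
\begin{itemize}
\item[(a)] For each $x\in NX$ there is a span $sA\xleftarrow{p}Z\xrightarrow{q}X$ with $x\in\im Nq$ which is \emph{functional}: in every model of $C$, if $p(z')=p(z'')$ then $q(z')=q(z'')$.
\item[(b)] For each $p:Z\to sA$ and $a\in\im Np$ there is $f:B\to A$ in $L$ such that $a\in\im N(sf)$, and $\im N'(sf)\subseteq\im N'p$ for every $N'\in\Mod(C)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take two copies of $\Diag(N)$, with constants $c'_y$ and $c''_y$. Add the equations $c'_a=c''_a$ for all $A\in L$ and $a\in NsA$, and the condition $c'_x\neq c''_x$. This set is unsatisfiable because $s^*$ is faithful. So it has an unsatisfiable $\theta$-small subset. Let $a_i\in NsA_i$ be the elements whose equations $c'_{a_i}=c''_{a_i}$ occur in it. Let $(Z,z)$ be the generator of a part of $\Diag(N)$ containing $c_x$, the $c_{a_i}$, and everything used from either copy. Put $A=\prod_iA_i$, $p=(g_{a_i})_i$ and $q=g_x$. A pair $z',z''$ contradicting functionality would satisfy the subset.

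(b) Consider $\Diag(Ns)$ as a set of conditions on $C$, and add $c_a\notin\im p$. A solution of $\Diag(Ns)$ in a model $N'$ is a transformation $Ns\to N's$. It extends to $N\to N'$ because $s^*$ is full, so it sends $a$ into $\im N'p$. Our set is therefore unsatisfiable, and so is a $\theta$-small subset. Let $(B,b)$ be the generator, in $L$, of a part of $\Diag(Ns)$ containing $c_a$ and the equations of this subset. Then $f=g_a$ is as required.
\end{proof}

\begin{definition}[Pure subfunctors]
A transformation $h:M\to N$ between $\theta$-lex functors $C\to\Set$ is \emph{pure} if, for all $p:Z\to X$ and $x\in MX$, the condition $h(x)\in\im Np$ implies $x\in\im Mp$. Taking for $p$ a diagonal shows that $h$ is injective. Purity is preserved by restriction along $\theta$-lex functors.
\end{definition}

\begin{proposition}\label{transfer}
In the situation of Lemma \ref{definability}, suppose that the essential image of $s^*$ is closed under pure subfunctors. Then so is $\Mod(C)$.
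\end{proposition}

\begin{proof}
Let $M\subseteq N'$ be pure, with $N'\in\Mod(C)$. By hypothesis $Ms\cong Ns$ for some $N\in\Mod(C)$. Since $s^*$ is full, there is $h:N\to N'$ such that $hs$ is an isomorphism onto $Ms$. In particular $hs$ is pure. We first note that
\begin{equation}\label{reflect}
\text{if } p:Z\to sA,\ a\in NsA \text{ and } h(a)\in\im N'p,\text{ then } a\in\im Np. \tag{$*$}
\end{equation}
Indeed, Lemma \ref{definability}(b) applied to $h(a)$ gives a morphism $f$, and purity of $hs$ gives $a\in\im N(sf)\subseteq\im Np$. We now prove that $h$ is an isomorphism onto $M$.

\emph{The map $h$ is injective.} Suppose $h(x_1)=h(x_2)$ with $x_1,x_2\in NX$. Choose a functional span $sA\xleftarrow{p}Z\xrightarrow{q}X\times X$ and $z\in NZ$ with $q(z)=(x_1,x_2)$. Let $Z'\subseteq Z$ be the preimage of the diagonal. Then $h(z)\in N'Z'$, so \eqref{reflect} gives $z'\in NZ'$ with $p(z')=p(z)$. By functionality $(x_1,x_2)=q(z')$ lies on the diagonal.

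\emph{Its image is contained in $M$.} Write $x\in NX$ as $q(z)$ for a functional span $(p,q)$. The element $p(hz)=h(pz)$ lies in $MsA$. By purity of $M$ it equals $p(w)$ for some $w\in MZ$. Functionality in $N'$ gives $h(x)=q(w)\in MX$.

\emph{Its image contains $M$.} Given $y\in MX$, choose a functional span $(p,q)$ with $y\in\im N'q$. By purity $y=q(w)$ for some $w\in MZ$. Then $p(w)=h(a)$ for some $a\in NsA$, and by \eqref{reflect} we have $a=p(z)$ with $z\in NZ$. Functionality in $N'$ gives $h(qz)=y$.
\end{proof}

\subsection{Axiomatizability}

\begin{proposition}\label{pure}
For every $C\in\D$, the category $\Mod(C)$ is closed under pure subfunctors.
\end{proposition}

\begin{proof}
Choose a resolution of $C$. For $\alpha\le\lambda$, let $\mathcal M_\alpha$ be the class of $\theta$-lex functors $M:C\to\Set$ with $M\varepsilon_\beta\in\Mod(C_\beta)$ for all $\beta<\alpha$. If all these $\Mod(C_\beta)$ are closed under pure subfunctors, so is $\mathcal M_\alpha$. By \ref{classmod}, $\mathcal M_\alpha$ is the essential image of the fully faithful functor $s_\alpha^*$. So $\Mod(C_\alpha)$ is closed as well, by Proposition \ref{transfer}. By induction $\mathcal M_\lambda$ is closed, and $\mathcal M_\lambda=\Mod(C)$ by Lemma \ref{resolution}.
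\end{proof}

\begin{definition}
A \emph{cover} in $C\in\D$ is a $\theta$-small family $(p_j:Z_j\to X)_{j\in J}$, possibly empty, which every model of $C$ makes jointly surjective.
\end{definition}

\begin{theorem}[Axiomatizability]\label{axiom}
A $\theta$-lex functor $M:C\to\Set$ is a model of $C$ if and only if it makes every cover jointly surjective.
\end{theorem}

\begin{proof}
One direction is the definition. Suppose that $M$ makes every cover jointly surjective. Let $\Gamma$ consist of $\Diag(M)$ and of the conditions $c_x\notin\im p$ for all $p$ and $x$ with $x\notin\im Mp$. Consider a $\theta$-small subset, with negative conditions $c_{x_j}\notin\im p_j$. Let $(Z,z)$ be the generator of its constants and equations, and let $p'_j$ be the pullback of $p_j$ along $g_{x_j}$. The element $z$ lies in no $\im Mp'_j$, so $(p'_j)_j$ is not a cover of $Z$. Some model of $C$ therefore has an element of sort $Z$ outside the images of all the $p'_j$, and this element gives a solution of the subset.

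By compactness $\Gamma$ is satisfiable. This means that $M$ is a pure subfunctor of a model, and Proposition \ref{pure} applies.
\end{proof}

\begin{corollary}[\L o\'s and L\"owenheim--Skolem follow from completeness]
In a complete finitary doctrine, $\Mod(C)$ is the category of models of a coherent theory in the language of $C$. In particular it is closed under ultraproducts, filtered colimits and elementary substructures.
\end{corollary}

\begin{proof}
Combine Proposition \ref{compact} and Theorem \ref{axiom}.
\end{proof}

\section{The 2-dimensional Lindstr\"om theorem}

We now pass from models to the doctrine itself. The finitary and infinitary cases share one argument, which we isolate first.

\subsection{Elimination of new sorts}

Let $\E$ be either $\Pretop$, with $\theta=\omega$, or $\Exo$. Let $\D$ be a sound doctrine over $\Lex_\theta$.

\begin{definition}
Let $C\in\D$ and $P,Q\in\E$.
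\begin{itemize}
\item A $\theta$-lex functor $H:C\to Q$ is \emph{valid} if $MH\in\Mod(C)$ for every point $M$ of $Q$.
\item A $\theta$-lex functor $s:P\to C$ is an \emph{expansion} if $s^*$ is fully faithful on $\Mod(C)$ and its essential image contains the points of $P$.
\item An \emph{elimination} of $s$ is a valid $\varepsilon:C\to P$ with $\varepsilon s\cong1_P$, such that $H\cong Hs\varepsilon$ for every valid $H:C\to Q$ with $Hs$ in $\E$.
\end{itemize}
\end{definition}

\begin{proposition}\label{elim}
If every expansion has an elimination, then $\E\subseteq\D$.
\end{proposition}

\begin{proof}
Let $P\in\E$. We build a resolution of $P$ whose functors $\varepsilon_\alpha$ are valid. If the $\varepsilon_\beta$ with $\beta<\alpha$ are valid, the classifier $s_\alpha$ of $\Sigma_\alpha$ is an expansion by \ref{classmod}. We let $\varepsilon_\alpha$ be an elimination of it. By Lemma \ref{resolution}, $P$ lies in $\D$ and its points are models.

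Let $G:P\to Q$ be a morphism of $\E$, and suppose that $G\varepsilon_\beta$ lies in $\D$ for all $\beta<\alpha$. Then $G$ is a model of $\Sigma_\alpha$ in $Q\in\D$, so $G\cong Hs_\alpha$ for some $H:C_\alpha\to Q$ in $\D$. The points of $Q$ are models, so $H$ is valid. Hence $G\varepsilon_\alpha\cong Hs_\alpha\varepsilon_\alpha\cong H$ lies in $\D$. By induction and Lemma \ref{resolution}, $G$ lies in $\D$.
\end{proof}

\subsection{Finitary doctrines}

\begin{theorem}[Lindstr\"om theorem for doctrines]\label{main}
Every sound and compact doctrine over $\Lex$ contains $\Pretop$. In particular, $\Pretop$ is the least complete finitary doctrine.
\end{theorem}

\begin{proof}
The second claim follows from the first and Proposition \ref{compact}. By Theorem \ref{axiom} and Theorem \ref{classical}(1), a lex functor from $C\in\D$ to a small pretopos is valid exactly when it makes every cover jointly epimorphic.

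Let $s:P\to C$ be an expansion. Consider in $C$ the covers, together with the images under $s$ of the finite jointly epimorphic families of $P$. Let $i:C\to C^\sharp$ be their classifying pretopos. It classifies the valid functors $H$ such that $Hs$ is a pretopos functor. In particular $is:P\to C^\sharp$ is a pretopos functor.

The points of $C^\sharp$ are the $N\in\Mod(C)$ such that $Ns$ is a point of $P$. Since $s$ is an expansion, $is$ induces an equivalence between the categories of points. By Theorem \ref{classical}(2) it is an equivalence, with inverse $r$. Put $\varepsilon=ri$. This functor is valid and $\varepsilon s\cong1_P$. If $H$ is valid and $Hs$ is a pretopos functor, then $H\cong H'i$ for some $H'$, and
\[ Hs\varepsilon\cong H'isri\cong H'i\cong H. \]
So $\varepsilon$ is an elimination, and Proposition \ref{elim} applies.
\end{proof}

\subsection{Infinitary doctrines}

We use Ulam's theorem \cite[Chapter 10]{Jec} in the following form. Let $\theta$ be a successor cardinal and $\mathcal G$ a $\theta$-complete filter on $\theta$ containing the complements of singletons. Then there are $\theta$ pairwise disjoint subsets of $\theta$, each of which meets every member of $\mathcal G$.

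\begin{lemma}[No disjunction at successor cardinals]\label{convex}
Let $\theta$ be a successor cardinal, $\D$ a complete $\theta$-ary doctrine and $C\in\D$. Every non-empty cover in $C$ contains a morphism which is a cover by itself. Consequently $\Mod(C)$ is closed under non-empty products and $\theta$-filtered colimits.
\end{lemma}

\begin{proof}
Let $(p_j:Z_j\to X)_{j\in J}$ be a non-empty cover. Suppose that for each $j$ there are a model $M_j$ and an element $x_j\in M_jX$ outside $\im M_jp_j$. Apply Lemma \ref{average} to these models and to the filter of cobounded subsets of $\theta$. By Ulam's theorem there is $f:\theta\to J$ each of whose fibres meets every member of $\mathcal G$.

Average the family $(M_{f(i)})_{i<\theta}$, and put $x=(x_{f(i)})_{i<\theta}$. The element $[x]$ lies in the image of some $p_j$. Hence $\{i\mid x_{f(i)}\in\im M_{f(i)}p_j\}$ belongs to $\mathcal G$. This set is disjoint from $f^{-1}(j)$, a contradiction.

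By Proposition \ref{compact} and Theorem \ref{axiom}, the models of $C$ are thus the $\theta$-lex functors sending certain objects to $\emptyset$ and certain morphisms to surjections. These conditions are stable under non-empty products and $\theta$-filtered colimits.
\end{proof}

\begin{theorem}\label{infinitary}
If $\theta$ is a successor cardinal, every complete $\theta$-ary doctrine contains $\Exo$.
\end{theorem}

\begin{proof}
Let $s:P\to C$ be an expansion, and let $\mathcal R$ be the category of $\theta$-regular functors $P\to\Set$. Define
\[ \Phi:\mathcal R\longrightarrow\Lex_\theta[C,\Set] \]
by sending each point to its extension in $\Mod(C)$, and the terminal functor to the terminal functor. There is no morphism from the terminal functor to a point, so $\Phi$ is a functor, and $\Phi(M)s\cong M$ naturally in $M$.

We claim that $\Phi$ preserves products and $\theta$-filtered colimits. Consider first a non-empty product or a $\theta$-filtered colimit of points, which is again a point. By Lemma \ref{convex} the comparison morphism lies in $\Mod(C)$. It is inverted by $s^*$, so it is invertible. In the remaining cases, terminal factors can be dropped from a product, and a filtered diagram in $\mathcal R$ with a terminal term is eventually terminal. This proves the claim.

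By Theorem \ref{makkai} there is a $\theta$-lex functor $\varepsilon:C\to P$ with $M\varepsilon\cong\Phi(M)$ naturally in $M$. It is valid, and $\varepsilon s\cong1_P$ because evaluation is fully faithful.

Let $H:C\to Q$ be valid with $Hs$ in $\Exo$. For a point $M$ of $Q$, the functors $MH$ and $MHs\varepsilon$ are models of $C$. Their restrictions along $s$ are isomorphic, naturally in $M$, so the same holds for the models themselves. For terminal $M$ both are terminal. Theorem \ref{makkai} applied to $Q$ gives $H\cong Hs\varepsilon$. We conclude by Proposition \ref{elim}.
\end{proof}

\begin{remark}
We do not treat weakly inaccessible $\theta$. At a strongly compact $\theta$ disjunction reappears, since $\theta$-coherent logic is then complete \cite{Esp}.
\end{remark}

\section{Doctrines of arbitrary rank}

We return to $\theta=\omega$ and ask whether infinitary operations or rules can be added to pretopoi without losing completeness. For a regular cardinal $\mu$, an ultrafilter on $I$ is \emph{$\mu$-indecomposable} if every function $I\to\mu$ is bounded on one of its members. Consider the principle
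\begin{itemize}
\item[$\mathrm{I}(\lambda,\mu)$:] every $\lambda$-complete filter extends to a $\mu$-indecomposable ultrafilter.
\end{itemize}
It implies $\mu<\lambda$, as the cobounded filter on $\mu$ shows. For $\mu=\omega$ it says that $\lambda$ is $\omega_1$-strongly compact \cite{BM}.

\subsection{A complete doctrine beyond pretopoi}

\begin{division}[Colimits of chains]
Let $\mu<\lambda$. Write $\Ch$ for the 2-category of small lex categories with colimits of $\mu$-chains, and of lex functors preserving them. It is a 2-category of algebras and pseudomorphisms for a 2-monad with rank on $\Cat$ \cite{KL}. So it has bilimits and bicolimits, and its inclusion into $\Lex$ has a left biadjoint \cite{BKP}. Its $\lambda$-directed bicolimits are computed in $\Cat$: a $\mu$-chain lifts to some stage, and $\lambda$-directed colimits of sets commute with $\lambda$-small limits. By Proposition \ref{bipres}, $\Ch$ is a doctrine of rank $\lambda$.
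\end{division}

\begin{proposition}\label{beyond}
Assume $\mathrm{I}(\lambda,\mu)$. Let $\D$ be the full sub-2-category of $\Pretop\cap\Ch$ on those objects whose points preserving colimits of $\mu$-chains are jointly conservative. Then $\D$ is a complete doctrine of rank $\lambda$, properly contained in $\Pretop$.
\end{proposition}

\begin{proof}
Axioms (D1) and (D2) are clear. Soundness holds for the cardinals $\kappa$ of cofinality greater than $\mu$, and completeness holds by definition. The ultrapower by a uniform ultrafilter on $\mu$ is a pretopos functor $\Set_\kappa\to\Set_{\kappa'}$, for $\kappa'$ large. It does not preserve the union $\mu=\bigcup_{\alpha<\mu}\alpha$, so $\D\neq\Pretop$.

For (D3), let $C$ be the bicolimit in $\Lex$ of a $\lambda$-directed diagram $(C_k)$ in $\D$. It is a bicolimit in $\Pretop\cap\Ch$, and we must find enough models. Let $g$ be a non-invertible morphism of $C$, coming from a stage $k_0$. For each $k\ge k_0$ choose a model $M_k$ of $C_k$ which does not invert the image of $g$. The final segments of $\{k\mid k\ge k_0\}$ generate a $\lambda$-complete filter, and we extend it to a $\mu$-indecomposable ultrafilter $\mathcal U$.

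The ultraproduct along $\mathcal U$ is a pretopos functor. It also preserves colimits of $\mu$-chains: the stages at which a family of elements appears, or at which two families become equal, are bounded on a member of $\mathcal U$. So the functors sending $X\in C_j$ to the ultraproduct of the sets $M_k(X_k)$, where $X_k$ is the image of $X$ in $C_k$, are compatible models of the $C_j$. They induce a model of $C$, which does not invert $g$ by \L o\'s's theorem.

For (D4), call \emph{mixed sketch} a lex category $L$ with both a $\Pretop$-sketch and a $\Ch$-sketch on it. Its models are the common models of the two. Every sketch for $\D$ is a mixed sketch. Consider the following three ways of passing from $L$ to some $L'$, where the marked functors are always composed with $L\to L'$.
\begin{enumerate}
\item Take the classifier of the $\Pretop$-sketch, and add its identity functor to that sketch.
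\item Do the same with the $\Ch$-sketch.
\item Universally invert in $\Lex$ the morphisms inverted by all $\Set$-valued models.
\end{enumerate}
None of them changes the category of models in $\Set$ or in an object of $\D$. For the third, this is because objects of $\D$ have enough models. Apply them in rotation $\lambda$ times, taking bicolimits in $\Lex$ at limit stages. The result $L_\lambda$ is the bicolimit of a cofinal chain in $\Pretop$, and also of a cofinal chain in $\Ch$. So it lies in $\Pretop\cap\Ch$, and the models of the final mixed sketch are the morphisms of $\Pretop\cap\Ch$ out of it. A morphism of $L_\lambda$ inverted by all $\Set$-valued models comes from an earlier stage, and a later use of (3) inverted it. Hence $L_\lambda$ lies in $\D$ and is the required classifier.
\end{proof}

\subsection{Maximality and large cardinals}

\begin{theorem}\label{rank}
For a regular cardinal $\lambda$, the following are equivalent.
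\begin{enumerate}
\item Every complete doctrine of rank $\lambda$ contained in $\Coh$ or in $\Ext$ contains $\Pretop$.
\item No complete doctrine of rank $\lambda$ is properly contained in $\Pretop$.
\item $\mathrm{I}(\lambda,\mu)$ fails for every regular $\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is immediate, and $(2)\Rightarrow(3)$ is Proposition \ref{beyond}. Assume (3), and let $\D$ be as in (1). By Theorem \ref{main} it suffices to prove that $\D$ is compact.

Otherwise let $\Gamma$ be an unsatisfiable, finitely satisfiable set of conditions of least cardinality, and let $\mu$ be the cofinality of $|\Gamma|$. Write $\Gamma$ as an increasing union of smaller sets $\Gamma_\alpha$, for $\alpha<\mu$. Each $\Gamma_\alpha$ has a solution in a model $M_\alpha$.

Apply Lemma \ref{average} to these models and to a filter on a set $I$ witnessing the failure of $\mathrm{I}(\lambda,\mu)$. The ultrafilter $\mathcal G$ is not $\mu$-indecomposable. So there is $f:I\to\mu$ such that every set $A_\alpha=\{i\mid f(i)\ge\alpha\}$ belongs to $\mathcal G$. Average the family $(M_{f(i)})_i$. A constant occurring in $\Gamma_\alpha$ has a value $x_i$ in $M_{f(i)}$ for each $i\in A_\alpha$, and we interpret it by $[x]$. Each condition of $\Gamma_\alpha$ holds at every $i\in A_\alpha$, hence in the average. So $\Gamma$ is satisfiable, a contradiction.
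\end{proof}

\begin{corollary}
If $\square_\nu$ holds for a proper class of cardinals $\nu$, for instance if $V=L$, then no complete doctrine of any rank is properly contained in $\Pretop$. If there is an $\omega_1$-strongly compact cardinal, then such a doctrine exists.
\end{corollary}

\begin{proof}
If $\mathrm{I}(\lambda,\mu)$ holds and $\nu\ge\lambda$, then $\nu^+$ carries a uniform $\mu$-indecomposable ultrafilter. By a theorem of Prikry and Silver \cite{Pri}, every stationary subset of $\nu^+$ consisting of ordinals of cofinality $\mu$ then reflects. This contradicts $\square_\nu$. For the second claim, $\mathrm{I}(\lambda,\omega)$ holds for every regular $\lambda$ above an $\omega_1$-strongly compact cardinal.
\end{proof}

\section{Examples and the Boolean case}

\subsection{Operations of complete doctrines}

Let $\D$ be a sound finitary doctrine and $L\to FL$ the classifier of the sketch $(L,\emptyset)$. Each object of $FL$ defines an \emph{operation} $\Lex[L,\Set]\simeq\Mod(FL)\to\Set$, by evaluation.

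\begin{corollary}[Operations are coherent imaginaries]
If $\D$ is complete, each of its operations is isomorphic to evaluation at an object of the free pretopos $L^\sharp$ on $L$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, the functor $L\to L^\sharp$ extends to a morphism $H:FL\to L^\sharp$ of $\D$. If $M'$ is the point of $L^\sharp$ extending $M:L\to\Set$, then $M'H$ is a model of $FL$ extending $M$. So the operation defined by $X$ is evaluation at $HX$.
\end{proof}

\begin{example}[A test for incompleteness]
By Theorem \ref{main}, a complete finitary doctrine contains every ultrapower functor $\Set_\kappa\to\Set_{\kappa'}$. So if the morphisms of a finitary doctrine preserve a construction that some ultrapower does not preserve, the doctrine is incomplete, whatever finitary axioms are added to it. Natural numbers objects and coequalizers are the familiar cases.
\end{example}

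\subsection{Boolean pretopoi}\label{secboolean}

To allow negation, exponentials or power objects, one has to give up the non-invertible 2-cells. Lemma \ref{definability} is then unavailable, and we fall back on Lindstr\"om's hypothesis.

\begin{definition}
A \emph{groupoidal doctrine} is defined like a finitary doctrine, with $\Lex$ replaced throughout by its sub-2-category with only the invertible 2-cells. A sound groupoidal doctrine is \emph{countably complete} if:
\begin{itemize}
\item sketches built from countably many countable categories have countable classifiers;
\item for each countable object, the models with countable values are jointly conservative.
\end{itemize}
\end{definition}

\begin{theorem}\label{boolean}
A countably complete groupoidal doctrine $\D\subseteq\BPretop$ is equal to $\BPretop$.
\end{theorem}

\begin{proof}
Objects of $\D$ interpret first order formulas and morphisms of $\D$ preserve them. So countably many first order axioms can be imposed on a countable object of $\D$, by inverting the corresponding monomorphisms and taking a classifier.

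Let $P$ be a countable Boolean pretopos. Starting from the classifier of $(P,\emptyset)$, we obtain in this way a countable $C\in\D$ and a functor $s:P\to C$ which classifies pretopos functors from $P$ to objects of $\D$. We show that $s$ is an equivalence, using Theorem \ref{classical}(3). It is conservative, because every point of $P$ extends along it.

\emph{Nonstandard games.} This step follows \cite{Lin}. View models as many-sorted relational structures, and enumerate their sorts and relations. The \emph{$k$-game} is the Ehrenfeucht--Fra\"iss\'e game of length $k$ restricted to the first $k$ sorts and relations. It divides the tuples of given sorts into finitely many classes, each defined by a formula. Expand each pair $N_1,N_2\in\Mod(C)$ by a sort $(\omega,<)$ and by relations $R(k,\bar x,\bar y)$ and $R'(k,\bar x,\bar y)$. They say that $\bar x$ and $\bar y$ are equivalent for the $k$-game on $N_1$, respectively for the $k$-game between $N_1s$ and $N_2s$. Let $T$ be the common theory of all these expansions.

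Fix two complete types $t_1,t_2$ of $C$. Add to $T$ constants realizing $t_i$ in $N_i$, and a constant greater than every natural number. Each finite part of this theory holds in one of the expansions, because each non-initial object of $C$ is inhabited in some model. Adjoin the new symbols to two copies of $C$, take a classifier, and impose the axioms one at a time. This gives an $\omega$-chain of countable non-degenerate objects of $\D$. Its bicolimit is countable and non-degenerate by (D3), so it has a countable model.

We obtain countable $N_1,N_2\in\Mod(C)$ realizing $t_1,t_2$, with an expansion satisfying $T$ and containing nonstandard numbers. Since $T$ includes induction, a definable property of all standard $k$ holds of some nonstandard $k$. The pairs related by $R$ at a nonstandard $k$ form a back-and-forth system, so each of them extends to an isomorphism. The same holds for $R'$.

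\emph{Subobjects.} Let $t_1,t_2$ be types of sort $sA$ with the same restriction to $P$, realized by $a_1,a_2$. Then $R'(k,a_1,a_2)$ holds for all standard $k$. So an isomorphism $N_1s\cong N_2s$ carries $a_1$ to $a_2$. It extends to $N_1\cong N_2$, whence $t_1=t_2$. By Stone duality, $s$ is full on subobjects.

\emph{Subquotients.} Let $t_1$ be a type of sort $X$, realized by $x$. Restriction $\Aut(N_1)\to\Aut(N_1s)$ is a continuous bijective homomorphism of Polish groups, hence a homeomorphism \cite[Theorem 1.2.6]{BK}. So there is $a\in N_1sA$ such that every automorphism of $N_1$ fixing $a$ fixes $x$. Suppose that for every standard $k$ some $x'\neq x$ satisfies $R(k,ax,ax')$. The same would hold for a nonstandard $k$, giving an automorphism which fixes $a$ and moves $x$. Hence $x$ is definable from $a$. So $t_1$ contains the image of a morphism from a subobject of $sA$ to $X$. By compactness of the space of types, finitely many such images cover $X$. Taking a coproduct, $X$ is a subquotient of an object in the image of $s$.

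Thus $s$ is an equivalence. So $P$ lies in $\D$, as does every pretopos functor from $P$ to an object of $\D$. Every Boolean pretopos is a directed bicolimit of countable ones, and (D3) finishes the proof.
\end{proof}

\end{document}
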